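\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Exact bipartite Tur\'an numbers of even cycles\\ up to the Moore bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:} Let $ex(m,n,C_{2t})$ be the largest size of a $C_{2t}$-free bipartite graph with parts of sizes $m\le n$. Li and Ning determined this number for $m\le 2t-2$. We prove that, for every $\eps>0$ and all large $t$, it equals $(t-1)(m+n-2t+3)$ whenever $2t-2\le m\le((2-\eps)t)^{t/2}$. Thus Jackson's edge condition for a cycle of length at least $2t$ forces a cycle of length exactly $2t$ once $t\ge(2+o(1))\log m/\log\log m$. This range has the right order of magnitude. Moreover, replacing $2-\eps$ by $2+\eps$ would improve the Moore bound by an exponential factor. The main tool is a decomposition of $C_{2t}$-free bipartite graphs into pieces with vertex covers of size at most $t-1$.
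\end{minipage}
\end{center}

\section{Introduction}

Graphs in this paper are finite and, unless we say otherwise, simple. The number of edges that forces a long cycle in a bipartite graph was found by Jackson. We state his theorem in the range that concerns us.

\begin{thm}[Jackson \cite{J85}]
Let $G$ be a bipartite graph with parts of sizes $m$ and $n$, where $n\ge m\ge 2t-2\ge2$. If $e(G)>(t-1)(m+n-2t+3)$, then $G$ has a cycle of length at least $2t$.
\end{thm}

The bound is attained by gluing $K_{t-1,n-t+2}$ and $K_{m-t+1,t-1}$ at one vertex of the part of size $n$.

It is harder to force a cycle of a prescribed length. The \emph{bipartite Tur\'an number} $ex(m,n,C_{2t})$ is the largest number of edges in a $C_{2t}$-free bipartite graph with parts of sizes $m$ and $n$. Gy\H{o}ri \cite{G97} conjectured that it is at most $(t-1)n+m-t+1$ when $n\ge m^2$ and $m\ge t\ge3$. This is false for $m\ge 2t-1$ \cite{BGMV07}. Li and Ning proved the remaining cases in a stronger form.

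\begin{thm}[Li and Ning \cite{LN21}]\label{Thm-LN}
If $n\ge m$ and $t\le m\le 2t-2$, then $ex(m,n,C_{2t})=(t-1)n+m-t+1$.
\end{thm}

For larger $m$, the general results known to us are estimates. Naor and Verstra\"ete \cite{NV05} gave an upper bound for all $m$ and $n$, and Jiang and Ma \cite{JM18} proved that $ex(m,n,C_{2t})\le(t-1)n+O_t(m^{1+1/\lfloor t/2\rfloor})$. Recently, Liu, Yu and Zeng \cite{LYZ} showed that $ex(n,C_{2t})=\Theta(tn)$ for $(2+\eps)\log n/\log\log n\le t\le n/2$. They also located, up to constant factors, the corresponding range for bipartite graphs with unequal parts.

We give the exact value for $m$ as large as $((2-o(1))t)^{t/2}$, with no upper bound on $n$.

\begin{thm}\label{Thm-main}
For every $\eps\in(0,1)$ there is $t_0$ such that the following holds for all $t\ge t_0$. If $n\ge m$ and $2t-2\le m\le((2-\eps)t)^{t/2}$, then
$$ex(m,n,C_{2t})=(t-1)(m+n-2t+3).$$
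\end{thm}

The right-hand side increases with $t$ as long as $2t-2\le m$. So we also obtain consecutive even cycles.

\begin{cor}
Let $\eps>0$, let $m$ be sufficiently large, and let $n\ge m\ge2t-2$. A bipartite graph with parts of sizes $m$ and $n$ and more than $(t-1)(m+n-2t+3)$ edges contains $C_{2\ell}$ for every integer $\ell$ with $(2+\eps)\log m/\log\log m\le \ell\le t$.
\end{cor}

Some upper bound on $m$ is necessary. Let $g(t)$ be the least order of a graph with average degree at least $2t-2$ and girth greater than $t$. A standard blow-up (compare \cite{NV05}) gives the following.

\begin{prop}\label{Prop}
If $t\ge3$ and $n\ge m\ge(t-1)(g(t)+1)$, then
$$ex(m,n,C_{2t})\ge(t-1)(m+n-t+1)>(t-1)(m+n-2t+3).$$
\end{prop}

The graphs of Lazebnik, Ustimenko and Woldar \cite{LUW97} give $g(t)\le t^{(3/4+o(1))t}$. Hence the formula in Theorem \ref{Thm-main} fails for $3\le t\le(4/3-o(1))\log m/\log\log m$, and our range of $t$ has the right order. In the other direction, the Moore bound \cite{AHL02} gives $g(t)\ge(2t-3)^{(t-1)/2}$. If Theorem \ref{Thm-main} held with $2+\eps$ in place of $2-\eps$, then Proposition \ref{Prop} would improve this bound by a factor exponential in $t$. In other words, the constant $2$ is best possible if the Moore bound for $g(t)$ is tight up to a factor $e^{o(t)}$. We do not settle whether it is, and our proof does not cover small $t$.

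We deduce Theorem \ref{Thm-main} from a stability theorem. Fix $\lambda\in(1,2)$. A graph is \emph{admissible} if it is bipartite, $C_{2t}$-free and has at most $(\lambda t)^{t/2}$ vertices. A \emph{brick} is a pair $(S,R)$ of sets in opposite parts such that $|S|\le t-1$, $|R|=4t$, every vertex of $R$ has at least $0.99t$ neighbors in $S$, and every vertex of $S$ has at least $3t$ neighbors in $R$. We call $S$ its \emph{core}. A vertex is \emph{pure} if it has degree at most $1.01t$ and has at least $0.99t$ neighbors in some core. Otherwise it is \emph{impure}.

\begin{thm}\label{Thm-stab}
There is $\kappa=\kappa(\lambda)>0$ such that the following holds for every $\eps>0$ and all large $t$. If $H$ is admissible, $e(H)\le t|H|$, and $H$ has $u$ impure vertices, then
$$e(H)\le(t-1)|H|-\kappa tu+\eps t|H|.$$
\end{thm}

This rests in turn on a decomposition theorem. It is in the spirit of the hyperstability theorems of Pokrovskiy \cite{P24} for trees and of Christoph, M\"uyesser and Wigderson \cite{CMW} for long cycles. Here only one cycle length is forbidden, and the pieces may overlap.

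\begin{thm}\label{Thm-dec}
For every $\eps>0$ there is $\beta>0$ such that the following holds for all large $t$. Every admissible graph $H$ with $e(H)\le t|H|$ has edge-disjoint subgraphs $H_1,\dots,H_q$, called pieces, which contain all but at most $\eps t|H|$ edges of $H$ and satisfy:\\
(i) each piece has minimum degree at least $\beta t$ and a vertex cover of size at most $t-1$;\\
(ii) each cycle of length at most $2t-\sqrt t$ in $\bigcup H_i$ lies in one piece.
\end{thm}

We write $|H|$ for the order of $H$, and $F=(A,B;E)$ for a bipartite graph with parts $A$ and $B$. Throughout, $k:=t-1$, and $t$ is large in terms of all constants. A \emph{bypass} of an edge $uv$ is a $(u,v)$-path of length 3. A \emph{shortcut} of a cycle $C$ is a path that meets $C$ only in its two ends and is shorter than both arcs of $C$ between them. If $C$ has no shortcut, then distances along $C$ equal distances in the host graph.

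Section 2 contains the lemmas and the proof of Theorem \ref{Thm-dec}. In Section 3 we prove Theorems \ref{Thm-stab} and \ref{Thm-main} and Proposition \ref{Prop}.

\section{Proof of Theorem \ref{Thm-dec}}
\subsection{Preliminaries for proving Theorem \ref{Thm-dec}}

The bound on the order is used mainly through three forms of the Moore bound. Put $\nu=2(\lambda t)^{t/2}$.

\begin{lem}\label{Lem-Moore}
Let $F=(A,B;E)$ be a bipartite graph.\\
(1) Let $\ell\in\{1,2\}$. Suppose that $\min\{|A|,|B|\}\le\nu$ and $F$ has no cycle of length at most $(2t-\sqrt t)/\ell$. If $a,b\ge1$ and $ab\ge(10t)^\ell$, then $e(F)\le a|A|+b|B|$.\\
(2) Fix $\lambda_1>\lambda$. Suppose that $|F|\le\nu$ and $F$ has no cycle of length at most $2t-\sqrt t$. Then every $f:A\to[0,1]$ satisfies
$$2\sum_{v\in B}\ \sum_{\{u,u'\}\in\binom{N(v)}2}f(u)f(u')\le\lambda_1k\sum_{u\in A}f(u)^2+\frac1t\sum_{v\in B}d(v)^3.$$
(3) Allow $F$ to have parallel edges, and suppose that $|F|\le\nu$ and $e(F)>t^{1.7}|F|$. Let the edges at each vertex be divided into groups of size at most $t^{1.1}$. Call a vertex of a cycle good if its two edges on the cycle are in different groups. Then $F$ has a cycle of length at most $2t/3-2\sqrt t$ (possibly 2) in which all but at most two vertices are good.
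\end{lem}

\begin{proof}
(1) Otherwise some nonempty subgraph has degrees greater than $a$ on $A$ and greater than $b$ on $B$. Put $h=\lfloor(2t-\sqrt t)/(4\ell)\rfloor$. At least $(\lfloor a\rfloor\lfloor b\rfloor)^h\ge(2.5t)^{\ell h}>\nu$ non-backtracking walks of length $2h$ start at a given vertex of this subgraph in the smaller part. They end at distinct vertices of that part, a contradiction.

(2) Let $\mathbf A,\mathbf D,\mathbf B$ be the adjacency, degree and non-backtracking matrices of $F$, and put $h=\lfloor t-\sqrt t\rfloor$. The non-backtracking walks of length $h+1$ with a given first arc have distinct ends. So the row sums of $\mathbf B^h$ are at most $\nu$, and the spectral radius of $\mathbf B$ is less than $\mu:=\sqrt{\lambda_1k}$. The Ihara--Bass formula \cite{B92} states that
$$\det(z\mathbf I-\mathbf B)=(z^2-1)^{e(F)-|F|}\det\big((z^2-1)\mathbf I-z\mathbf A+\mathbf D\big).$$
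Hence the symmetric matrix on the right is nonsingular for all real $z\ge\mu$. It is positive definite for large $z$, and therefore also for $z=\mu$. Put $s_v=\sum_{u\in N(v)}f(u)$, and evaluate its quadratic form at the vector equal to $f$ on $A$ and to $s_v/\mu$ at $v\in B$. We get
$$\sum_{v\in B}s_v^2-\sum_{u\in A}d(u)f(u)^2\le\mu^2\sum_{u\in A}f(u)^2+\mu^{-2}\sum_{v\in B}d(v)s_v^2.$$
Since $s_v\le d(v)$ and $\mu^2\ge t$, the assertion follows.

(3) Pass to a subgraph of minimum degree greater than $t^{1.7}$. Call a walk proper if consecutive edges are in different groups at the vertex between them. For $h=\lfloor t/3-\sqrt t\rfloor$, at least $t^{1.6h}>\nu$ proper walks of length $h$ start at a given vertex. So there are two distinct proper walks with the same ends and total length at most $2h$. Choose such a pair of least total length, allowing one walk to be trivial. Subwalks of proper walks are proper, so by minimality the two walks form a cycle. Only their ends can fail to be good.
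\end{proof}

\begin{lem}[Gao, Huo and Ma {\cite[Lemma 3.2]{GHM21}}]\label{Lem-GHM}
Let $F$ be a connected graph of minimum degree at least 3, let $C$ be a cycle of $F$, and let $(A,B)$ be a partition of $V(F)$ into nonempty sets. Then $F$ has paths from $A$ to $B$ of every positive length less than $|C|$, unless $F$ is bipartite with parts $A$ and $B$.
\end{lem}

The next lemma follows the breadth-first search argument of Bondy and Simonovits \cite{BS74} and Verstra\"ete \cite{V00}.

\begin{lem}\label{Lem-layers}
Let $H$ be a $C_{2t}$-free bipartite graph, and let $D_i$ be the set of vertices at distance $i$ from a fixed vertex. If $i\le t-1$, then no subgraph of $H[D_i\cup D_{i+1}]$ of minimum degree at least 3 has a cycle of length at least $2t$.
\end{lem}

\begin{proof}
Suppose that a connected subgraph $F$ is a counterexample. In a breadth-first search tree, let $w\in D_{i-j}$ be the lowest common ancestor of $V(F)\cap D_i$; here $1\le j\le i$. Let $A\ne\emptyset$ be the part of $V(F)\cap D_i$ in one branch at $w$. Lemma \ref{Lem-GHM} gives a path of length $2t-2j$ from $A$ to $V(F)\setminus A$. Its ends lie in $D_i$, in different branches at $w$. The tree path between them completes a $C_{2t}$.
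\end{proof}

The next four lemmas combine three devices: detours around edges, shortest cycles through two edges, and counting in classes of edges linked by short cycles. These devices are used by Liu, Yu and Zeng \cite[Part III]{LYZ}. We prove the versions that we need. Call a graph \emph{flexible} if each of its edges has 50 internally disjoint bypasses.

\begin{lem}\label{Lem-flex}
Every admissible graph $H$ has a flexible subgraph containing all but at most $t^{0.9}|H|$ of its edges.
\end{lem}

\begin{proof}
The union of all flexible subgraphs is flexible. If the lemma fails, the remaining edges contain a graph $R$ of minimum degree at least $t^{0.9}$, and $R$ has no flexible subgraph with an edge.

Let $F=(A,B;E)\subseteq R$, and suppose that $p$ pairs of vertices of $A$ have a common neighbor in $F$. We show that, for all $a>0$,
\begin{equation}\label{eq-KST}
e(F)\le(a+50)|B|+50p/a.
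\end{equation}
Delete the edges of $F$ one at a time, always choosing an edge $xy$, with $x\in A$, that does not have 50 internally disjoint bypasses in the current graph. By K\H{o}nig's theorem, a set $W$ of at most 49 vertices other than $x,y$ meets all its bypasses. For each $x'\in N(y)\setminus(W\cup\{x\})$, the pair $\{x,x'\}$ has at most 50 common neighbors, and it loses one when $xy$ is deleted. This happens at most 50 times to any pair. Hence at most $50p/a$ deletions take place while $d(y)\ge a+50$, and \eqref{eq-KST} follows.

Define the sets $D_i$ in $R$, and let $i\le t-1$. Repeatedly delete vertices of degree at most 2 from $R[D_i\cup D_{i+1}]$, and take a depth-first search forest of what remains. By Lemma \ref{Lem-layers}, each remaining edge joins a vertex to an ancestor at tree distance less than $2t$. The edges with lower end in $D_{i+1}$ thus give a common neighbor to at most $t|D_i|$ pairs in $D_i$; apply \eqref{eq-KST} to them with $a=t^{0.2}$. Apply it to the other edges with the parts exchanged and $a=t^{0.8}$. We obtain
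$$e(D_i,D_{i+1})=O\big(t^{0.8}|D_i|+t^{0.2}|D_{i+1}|\big).$$
Since $t^{0.9}|D_i|\le e(D_{i-1},D_i)+e(D_i,D_{i+1})$, induction gives $|D_{i+1}|\ge t^{0.6}|D_i|$. So $|D_t|\ge t^{0.6t}>\nu$, a contradiction.
\end{proof}

\begin{lem}\label{Lem-short}
Let $C$ be a shortest cycle through two given edges of a bipartite graph $H$.\\
(1) $V(C)$ spans at most $3|C|$ edges, and each vertex outside $C$ has at most four neighbors on $C$.\\
(2) If $H$ is flexible and $t<|C|\le2t$, then $H$ contains $C_{2t}$.
\end{lem}

\begin{proof}
(1) Deleting the two edges from $C$ leaves paths $u_1\dots u_a$ and $w_1\dots w_b$, where the deleted edges are $u_1w_1$ and $u_aw_b$. By minimality both paths are induced, and a vertex outside $C$ has at most two neighbors on each. If $u_iw_j$ and $u_{i'}w_{j'}$ are edges with $i'\ge i+2$ and $j'<j$, then $u_1\dots u_iw_j\dots w_bu_a\dots u_{i'}w_{j'}\dots w_1u_1$ is a shorter cycle through both edges. So at most two edges $u_iw_j$ have a given value of $i+j$, and (1) follows.

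(2) Replace edges of $C$ one at a time by bypasses whose inner vertices are new. Suppose that we are stuck before the length is $2t$, and let $W$ be the current vertex set. Then $|W\setminus V(C)|<|C|$, and more than $|C|/2$ edges of $C$ remain. For each of them, the numbers of neighbors in $W$ of its two ends sum to at least 50. By (1), $25|C|<2(6|C|+4|C|)$, which is absurd.
\end{proof}

\begin{lem}\label{Lem-classes}
Let $g\ge2$. Suppose that no shortest cycle through two edges of a graph $F$ has length in $(g,2g]$. Then $F$ splits into edge-disjoint subgraphs, called classes, such that each cycle of length at most $2g$ lies in a class, and any two edges of a class lie on a cycle of length at most $g$ in that class. In particular, each class has diameter at most $g/2$.
\end{lem}

\begin{proof}
Call two edges related if they are equal or lie on a cycle of length at most $g$. Two such cycles with a common edge form a 2-connected graph on at most $2g$ vertices. Any two of its edges lie on a common cycle, and so are related by the hypothesis. Thus the relation is an equivalence, and its classes are as required.
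\end{proof}

A \emph{$\gamma$-spot} is a bipartite graph with nonempty parts and at most $4t$ vertices, in which any two vertices in opposite parts are joined by at least $\gamma t$ internally disjoint paths of length 3.

\begin{lem}\label{Lem-spot}
For every $\eps\in(0,1)$ there is $\gamma\in(0,1)$ such that every admissible graph $H$ with $e(H)>\eps t|H|$ contains a $\gamma$-spot.
\end{lem}

\begin{proof}
Take a flexible subgraph $H'$ with $e(H')>\eps t|H|/2$. By Lemma \ref{Lem-short}(2), we may split $H'$ into classes by Lemma \ref{Lem-classes} with $g=t$. Put $\eta=(\eps/100)^2$.

Suppose that every class is $4\eta t$-degenerate. Orient each class with out-degrees at most $4\eta t$, and name the parts $A,B$ so that at least half of the edges point from $A$ to $B$. Select the vertices of $B$ independently with probability $p=1/(4\eta t)$. In each class, let each $v\in A$ keep one edge to a selected out-neighbor, if it has one. A vertex with $j$ out-neighbors in a class keeps an edge there with probability at least $pj/2$. The kept edges form a forest in each class, so they contain no cycle of length at most $2t$. Apply Lemma \ref{Lem-Moore}(1) to them, on $A$ and the selected vertices, and take expectations:
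$$p\,e(H')/4\le\eta^{-1/2}|A|+10t\sqrt\eta\,p|B|.$$
Hence $e(H')\le40\sqrt\eta\,t|H|$, a contradiction.

So some class has a subgraph of minimum degree greater than $4\eta t$. The class has diameter at most $t/2$, and each of its vertices lies in at most two of the sets $D_i\cup D_{i+1}$. By averaging and Lemma \ref{Lem-layers}, there is a connected subgraph $F$ of minimum degree greater than $\eta t$ with no cycle of length at least $2t$.

We claim that some set of at most $4t$ vertices spans at least $\eta^2t^2/2$ edges. This is clear if $|F|\le4t$. Otherwise, let $w$ be a lowest vertex with at least $t$ proper descendants in a depth-first search tree of $F$. Some of the subtrees rooted at children of $w$ have a union $D$ with $t\le|D|\le2t$. All neighbors of $D$ lie in $D$ or among the $2t$ lowest vertices of the path from $w$ to the root. This proves the claim.

By the regularity lemma, this set contains a $\delta$-regular pair of density at least $d$ whose two sides have equal size $\Omega_\eta(t)$, where $0<\delta\ll d$ depend only on $\eta$. Delete the vertices adjacent to less than a fraction $d-\delta$ of the other side. By regularity, the neighborhoods of any two remaining vertices on opposite sides are joined by a matching of size $\Omega_\eta(t)$. So what remains is a $\gamma$-spot for some $\gamma=\gamma(\eta)$.
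\end{proof}

The last lemma is an instance of \L uczak's connected matching method \cite{L99}.

\begin{lem}\label{Lem-dense}
Fix $K,\eps>0$. Let $U$ be a $C_{2t}$-free bipartite graph with a vertex cover $Q$ of size at most $Kt$. Then one can delete at most $\eps t|U|$ edges so that every component has a vertex cover of size at most $k$.
\end{lem}

\begin{proof}
Choose $\delta\ll d\ll\eps,1/K$. The two parts and $Q$ divide $V(U)$ into four sets. Discard those with fewer than $dt$ vertices. By the multipartite regularity lemma, we may divide each of the others, up to a fraction $\delta$, into the same bounded number of equal clusters, so that all but a fraction $\delta$ of the pairs of clusters from different sets are $\delta$-regular. Keep only the edges in $\delta$-regular pairs of density at least $d$. As every edge meets $Q$, we lose $O(d(K+1)t|U|)$ edges.

Let $R$ be a component of the reduced graph. A closed walk of length $2t$ in $R$ that visits each cluster $V$ at most $(1-d)|V|$ times yields a $C_{2t}$. Indeed, we can choose typical unused vertices greedily along the walk, after reserving a few neighbors of the first vertex to close the cycle.

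Form $R^*$ by blowing up each cluster $V$ of $R$ into $\lceil(1-2d)|V|\rceil$ vertices. Suppose that $R^*$ has a matching of size $t$. Take a closed walk in $R$ that traverses every edge twice, and insert a step back and forth for each of $t-e(R)$ matching edges. This gives a closed walk as above, a contradiction. By K\H{o}nig's theorem, $R^*$ has a vertex cover of size at most $k$, and a minimal one is a union of blown-up clusters. So the subgraph of $U$ corresponding to $R$ has a vertex cover of size at most $k/(1-2d)$. Delete its edges at all but $k$ of these vertices. Over all $R$, this costs at most $3dt|U|$ edges.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-dec}}

We may assume that $\eps<1$. Take $\gamma$ from Lemma \ref{Lem-spot} for $\eps/4$, and put $K=\lceil11/\gamma\rceil$ and $\beta_0=\gamma^2/(100K)$.

We remove subgraphs $U_1,U_2,\dots$ from $H$ as long as the current graph contains a $\gamma$-spot. At step $i$, choose such a spot $J_i$. Let $U_i$ consist of the current edges between $V(J_i)$ and the vertices that currently have at least $\beta_0t$ neighbors in $V(J_i)$. Then delete $E(U_i)$. At most $\eps t|H|/4$ edges are left at the end.

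We have $J_i\subseteq U_i$, and $U_i$ has minimum degree at least $\beta_0t$. Hence $\sum|U_i|\le2|H|/\beta_0$. After step $i$, every vertex has fewer than $\beta_0t$ neighbors in $V(J_i)$. For $j>i$, the spot $J_j$ has minimum degree at least $\gamma t$, so
\begin{equation}\label{eq-overlap}
|V(J_i)\cap V(J_j)|\le4\beta_0t/\gamma=\gamma t/(25K).
\end{equation}
By stepping into $J_i$ from both ends, we also obtain the following.
\begin{itemize}
\item[$(*)$] Any two vertices of $U_i$ are joined in $U_i$ by a path of length at most 6 that uses an edge of $J_i$ and whose inner vertices avoid any given set of at most $\beta_0t/2$ vertices.
\end{itemize}

\begin{claim}\label{Cl-stretch}
There do not exist a cycle of length at most $2t$ and $K$ of the spots $J_i$ such that the cycle has at least one edge and at most $\gamma t/10$ vertices in each of them.
\end{claim}

\begin{proof}
Otherwise, repeatedly replace an edge of the cycle in one of these spots by a bypass in the same spot, using each spot at most $\gamma t/10$ times. By \eqref{eq-overlap}, the cycle always has at most $\gamma t/10+\gamma t/5+\gamma t/25$ vertices in each spot, so a free bypass exists. Since $2K\lfloor\gamma t/10\rfloor\ge2t$, we reach length $2t$.
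\end{proof}

Join $i$ and $j$ if $U_i$ and $U_j$ share at least $t^{1/4}$ vertices. For each component of the resulting graph, call the union of its graphs $U_i$ a \emph{unit}. The \emph{incidence graph} of a family of subgraphs joins each member to its vertices. A \emph{tour} is a closed walk in an incidence graph that has length at least 4 and repeats no vertex of $H$.

By $(*)$ and Claim \ref{Cl-stretch}, no tour of bounded length for the family $\{U_i\}$ visits $K$ different members. Walking around a tree through fresh common vertices therefore shows that each unit has fewer than $K$ members. So each unit has a vertex cover of size at most $4Kt$, and two units share at most $K^2t^{1/4}$ vertices. Let $I$ be the incidence graph of the units. A tour of bounded length in $I$ lifts, again through fresh common vertices, to one for $\{U_i\}$. So it visits fewer than $K$ units.

\begin{claim}\label{Cl-trim}
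One can delete $O(t^{1/4})$ vertices from each unit so that the incidence graph has no cycle of length at most $4K$.
\end{claim}

\begin{proof}
The graph $I$ has no cycle with length in $[2K,4K]$. Split it into classes by Lemma \ref{Lem-classes} with $g=2K$. No class has a cycle of length at least $2K$. Indeed, a shortest such cycle is longer than $4K$, so it has a shortcut in the class, which with the longer arc forms a shorter such cycle.

Call a class nontrivial if it contains a cycle. Two cycles of length less than $2K$ from different classes share at most one node, since otherwise their union is 2-connected and has fewer than $4K$ nodes. Hence a unit lying in $K$ nontrivial classes would give a tour of bounded length through more than $K$ units. So each unit lies in fewer than $K$ of them.

Take a depth-first search tree of each nontrivial class. Every edge of the class joins a node to an ancestor at tree distance less than $2K$. For each unit in the class, consider its ancestors within distance $2K$. Delete from the unit those ancestors that are vertices of $H$, and all vertices that it shares with those ancestors that are units. Each unit loses $O(t^{1/4})$ vertices in total. A vertex of $H$ now keeps at most one edge in each nontrivial class, namely the edge to its highest neighbor. Since every cycle of length at most $4K$ lay in such a class, none remains.
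\end{proof}

Trim the units, and the graphs $U_i$ in them, as in Claim \ref{Cl-trim}. This costs $O(t^{1/4}|H|)$ edges. Let $H'$ be the union of the trimmed units.

\begin{claim}\label{Cl-girth}
Every cycle of length at most $2t-\sqrt t$ in $H'$ lies in one trimmed unit.
\end{claim}

\begin{proof}
Let $C$ be a shortest counterexample. A shortcut in $H'$ would give two shorter cycles with a common edge. They would lie in the same unit, and so would $C$. Thus $C$ has no shortcut. By $(*)$, each trimmed $U_i$ has diameter at most 6, so it contains at most 13 vertices of $C$. Hence $C$ has $O(t^{1/4})$ vertices in each original $U_i$.

Cutting $C$ into maximal segments inside units gives a non-backtracking closed walk in the trimmed incidence graph. By Claim \ref{Cl-trim}, $C$ has edges in at least $K$ different graphs $U_i$. In each of $K$ of them, replace one edge of $C$ by a path from $(*)$ with new inner vertices. The resulting cycle has length at most $|C|+5K\le2t$ and contradicts Claim \ref{Cl-stretch}.
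\end{proof}

Put $\beta=\eps\beta_0/8$. Apply Lemma \ref{Lem-dense}, with $\beta$ in place of $\eps$, to each trimmed unit. Then repeatedly delete from the unit the vertices of degree less than $\beta t$ in it. These two steps cost at most $2\beta t\sum|U_i|\le\eps t|H|/2$ edges. Take as pieces the remaining components of the individual units. They satisfy (i), and they satisfy (ii) by Claim \ref{Cl-girth}. \qed

\section{Proofs of Theorems \ref{Thm-stab} and \ref{Thm-main}}

We first bound the edges piece by piece to obtain stability. We then consider a minimal counterexample to Theorem \ref{Thm-main}. It has minimum degree at least $t$, so a vertex attached to a core sends at least one further edge. Counting these edges and using stability, we show that the counterexample has only $O(t)$ vertices. That case is treated directly.

\medskip\noindent
{\bf Proof of Theorem \ref{Thm-stab}.}
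Fix $\lambda<\lambda_1<\lambda_2<2$, depending only on $\lambda$. Apply Theorem \ref{Thm-dec} with $\eps_0=\eps/10^4$, and let $Q_i$ be a vertex cover of $H_i$ of size at most $k$. By (i), $\sum|H_i|=O(|H|)$ and $q=O(|H|/t)$. In this proof, implied constants may depend on $\eps$.

A \emph{chain} is a walk formed from one or more nontrivial paths, each inside a piece, with consecutive paths in different pieces. No closed chain has length at most $2t-\sqrt t$. Indeed, subwalks of chains are chains, so a shortest closed chain is a cycle. By (ii) it would lie in one piece, and would then be a single path.

Delete the edges outside the pieces. Call $H_i$ \emph{large} if $|H_i|>t^{1.1}$, and give each large piece its own copies of the vertices of $Q_i$. Then split each vertex lying in more than $t^{0.1}$ pieces into as few copies as possible, distributing its pieces so that each copy lies in at most $t^{0.1}$ of them. Only $o(|H|)$ vertices are affected or created. In the resulting graph $\tilde H$, each piece is a copy of the original one, and there is still no closed chain of length at most $2t-\sqrt t$.

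A vertex of $\tilde H$ is \emph{private} if it lies in exactly one piece, and \emph{shared} if it lies in more. A shared vertex has degree at most $t^{1.1}$ in each piece, because in a large piece it lies outside $Q_i$. An edge is \emph{bad} if both its ends are shared.

\begin{claim}\label{Cl-bad}
There are $O(t^{0.9}|H|)$ bad edges.
\end{claim}

\begin{proof}
For each shared vertex $v$, fix a permutation $\sigma_v$, without fixed points, of the indices of the pieces containing $v$. For each piece $H_j$ and each of the two parts, independently choose a uniformly random \emph{center} in that part. Choose it from $Q_j$ if $H_j$ is large (when possible), and from $V(H_j)$ otherwise. The \emph{star} of a center is its neighborhood in $H_j$. A shared vertex of $H_j$ lies in a star of $H_j$ with probability at least $\beta t^{-0.1}$.

Define a bipartite multigraph $F$ on the at most $2q$ stars. A bad edge $uv$ of $H_i$ gives an edge of $F$ between a star of $H_{\sigma_u(i)}$ containing $u$ and a star of $H_{\sigma_v(i)}$ containing $v$, if both exist. This happens with probability at least $\beta^2t^{-0.2}$. At a star of $H_j$, group the edges of $F$ by their end $u$ in the star. The edges of such a group all come from the piece $H_{\sigma_u^{-1}(j)}\ne H_j$, so there are at most $t^{1.1}$ of them.

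Suppose that $F$ has a cycle as in Lemma \ref{Lem-Moore}(3). It has a good vertex, since two distinct edges of $\tilde H$ cannot have the same ends. At each good vertex, join the two ends through the center. Between successive good vertices we have a trail of at most three edges in a single piece, which is a path. Its piece differs from the pieces of the stars at its ends. We obtain a closed chain of length at most $2t-6\sqrt t$, which is impossible. Hence $e(F)\le2t^{1.7}q$, and taking expectations proves the claim.
\end{proof}

Let $p_i$ be the number of private vertices in $H_i$. Choose a set $P_i$ of $\min\{k,p_i\}$ of them that includes all private vertices of $Q_i$. Let $a_i$ and $b_i$ be the sizes of its intersections with the two parts, and put $P=\bigcup P_i$.

Consider an edge of $H_i$ that is neither bad nor inside $P_i$. If it has a private end outside $P_i$, then that end is not in $Q_i$, and we charge the edge to it. Otherwise the edge joins $P_i$ to a shared vertex, and we charge it to the shared vertex. For $v\notin P$, let $kx_i(v)$ be the number of edges of $H_i$ charged to $v$. These edges all go to $Q_i$ or all go to $P_i$, so $0\le x_i(v)\le1$. Put
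$$s(v)=\sum_ix_i(v),\qquad\pi(v)=\sum_{i<j}x_i(v)x_j(v).$$

Choose new centers: independently, one uniformly random vertex from each nonempty intersection of a set $P_i$ with a part. Give it weight $f=a_i/k$ or $f=b_i/k$ accordingly. The graph joining these centers to their shared neighbors has no cycle of length at most $2t-\sqrt t$, as a cycle in it is a closed chain. Shared vertices have degree at most $t^{0.1}$ in this graph. For a shared vertex $v$, the expected weight of the centers from $P_i$ adjacent to $v$ is $x_i(v)$. For all other $v\notin P$, we have $\pi(v)=0$. Taking expectations in Lemma \ref{Lem-Moore}(2) gives
\begin{equation}\label{eq-pi}
k\sum_{v\notin P}\pi(v)\le\frac{\lambda_1}2\sum_i(a_i^2+b_i^2)+o(t|H|).
\end{equation}

Let $\tau=\lambda_2/\lambda_1>1$ and $\psi(v)=1-s(v)+\tau\pi(v)$. Bonferroni's inequality gives $1-s(v)+\pi(v)\ge0$, so $\psi(v)\ge(\tau-1)\pi(v)\ge0$. Put $\Psi=\sum_{v\notin P}\psi(v)$. By Claim \ref{Cl-bad} and \eqref{eq-pi},
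\begin{align*}
e(\tilde H)&\le k\sum_{v\notin P}s(v)+\sum_ia_ib_i+o(t|H|)\\
&\le k(|H|-|P|)-k\Psi+\sum_i\Big(\frac{\lambda_2}2(a_i^2+b_i^2)+a_ib_i\Big)+o(t|H|).
\end{align*}
Since $\lambda_2>1$, the $i$th term of the last sum is at most $\frac{\lambda_2}2(a_i+b_i)^2\le\frac{\lambda_2}2k|P_i|$. Therefore
\begin{equation}\label{eq-deficit}
e(H)\le k|H|-\Big(1-\frac{\lambda_2}2\Big)k|P|-k\Psi+2\eps_0t|H|.
\end{equation}

It remains to bound the number of impure vertices. Let $\alpha=0.001$. We have
$$s(v)\ge1-\psi(v)\quad\text{and}\quad2\pi(v)\ge s(v)\big(s(v)-\max_ix_i(v)\big).$$
So there is $\kappa_0=\kappa_0(\lambda)>0$ such that $\psi(v)\le\kappa_0$ implies $\max_ix_i(v)\ge1-\alpha$ and $s(v)\le1+\alpha$. Set aside the following vertices of $H$:
\begin{itemize}
\item those affected by the copying;
\item those in $P$, and those in a set $Q_i$ with $p_i>k$;
\item those with $\psi(v)>\kappa_0$;
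\item those incident with more than $\alpha t$ edges that are bad or outside the pieces.
\end{itemize}
There are at most $2|P|+\Psi/\kappa_0+3000\eps_0|H|$ of them.

Let $v$ be any other vertex. Every edge of $\tilde H$ at $v$ is bad or charged to $v$. Hence $d_H(v)\le(1+\alpha)k+\alpha t\le1.01t$. For some $i$, the vertex $v$ has at least $0.998t$ neighbors in a set $\Sigma$ that is the intersection of $Q_i$ or $P_i$ with a part. Assign $v$ to $\Sigma$. Here $|P_i|\ge0.998t$, since $|P_i|=k$ if $v$ is private and $\Sigma\subseteq P_i$ if $v$ is shared. So at most $5|P|/t$ sets $\Sigma$ are used. Those with fewer than $4t$ assigned vertices account for at most $20|P|$ vertices.

For any other $\Sigma$, let $R$ consist of $4t$ of its assigned vertices. At most $0.008t^2$ pairs in $\Sigma\times R$ are non-adjacent. So at most $0.008t$ vertices of $\Sigma$ have fewer than $3t$ neighbors in $R$. Deleting them leaves the core of a brick of $H$, and all vertices assigned to $\Sigma$ are pure. Thus
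$$u\le22|P|+\Psi/\kappa_0+3000\eps_0|H|.$$
With \eqref{eq-deficit}, this proves the theorem for some $\kappa\in(0,1)$ depending only on $\lambda$. \qed

\medskip
For graphs of order $O(t)$ we use the following theorem, as Li and Ning \cite{LN21} did.

\begin{theoremA}[Entringer and Schmeichel \cite{ES88}]\label{Thm-ES}
A hamiltonian bipartite graph of order $2r\ge8$ with more than $r^2/2$ edges has cycles of all even lengths from 4 to $2r$.
\end{theoremA}

\begin{lem}\label{Lem-local}
For fixed $K$ and large $t$, every bipartite graph with minimum degree at least $t$ and at most $Kt$ vertices contains $C_{2t}$.
\end{lem}

\begin{proof}
Suppose not. Take an end-block $B$ and $z\in V(B)$ such that all other vertices have degree at least $t$ in $B$. Apply Lemma \ref{Lem-dense} to $B$ with $\eps$ small. Then remove $z$ and all vertices that lost more than $0.001t$ edges; we remove at most $0.001t$ vertices. The remaining graph $B'$ has minimum degree at least $0.99t$.

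Each component of $B'$ has a vertex cover $Q$ with $|Q|\le k$, and it has a vertex outside $Q$. So $Q$ has at least $0.99t$ vertices in one part $S$ of the component, and fewer than $0.01t$ in the other part $R$. The degree condition now forces $S\subseteq Q$. Thus $|S|\le k$, and any two vertices of $R$ have at least $0.98t$ common neighbors.

Suppose that $B'$ has at least two components. Choose an edge from each of two of them, and let $C$ be a shortest cycle of $B$ through both edges. Lemma \ref{Lem-short}(1) gives $(|C|-1)t\le6|C|+4Kt$, so $|C|$ is bounded. Each chosen edge can be replaced greedily, inside its component, by a path of any odd length up to $t+1$ with new inner vertices. This yields $C_{2t}$.

So $B'$ is connected. The last vertex of a maximal path of $B$ starting at $z$ has at least $t$ neighbors on the path. Hence $B$ has a cycle $C$ of length $2r\ge2t$. Since $|S|\le k$, we have $r\le1.001t$. Moreover, $C$ misses at most $0.001t$ vertices of $S$ and contains at least $0.99t$ vertices of $R$. So $V(C)$ spans at least $0.97t^2>r^2/2$ edges, and Theorem \ref{Thm-ES} gives $C_{2t}$.
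\end{proof}

\noindent
{\bf Proof of Theorem \ref{Thm-main}.}
The lower bound is given by Jackson's example. For the upper bound, fix $\lambda\in(2-\eps,2)$, and let $G$ be a counterexample of least order for our value of $t$. We may assume that $e(G)=k(m+n-2k+1)+1$. By Theorem \ref{Thm-LN}, $m\ge2k+1$. So $G$ has minimum degree at least $t$, since otherwise deleting a vertex would give a smaller counterexample. It follows that $tn\le e(G)\le k(m+n)$. Hence $|G|\le tm$, and $G$ is admissible. By minimality and Theorem \ref{Thm-LN}, every subgraph $H$ satisfies $e(H)\le k|H|$. In this proof, implied constants are absolute.

Any two vertices of a core have at least $2t$ common neighbors. Suppose that cores $S,S'$ share two vertices and $|S\cup S'|\ge t$. Then we can order $t$ vertices of $S\cup S'$ cyclically so that consecutive ones lie in a common core, and link them greedily into a $C_{2t}$. So any two cores satisfy $|S\cap S'|\le1$ or $|S\cup S'|\le k$.

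Take a maximal family of bricks $(S_i,R_i)$, $1\le i\le q$, whose cores pairwise share at most one vertex. Every core has all but at most $0.01t$ of its vertices in some $S_i$. Let $L_i^0$ be the set of vertices of degree at most $1.1t$ with at least $0.98t$ neighbors in $S_i$. These sets are disjoint from each other and from all cores.

For each $i$, take a maximal family of vertex-disjoint paths $yzy'$ with $y,y'\in L_i^0$ and $z\notin S_i$. Suppose that there are at least $t-|S_i|$ of them, and recall that $t-|S_i|\le0.01t$. Extend exactly $t-|S_i|$ of them at both ends to distinct vertices of $S_i$. Linking these paths and the rest of $S_i$ through common neighbors gives a $C_{2t}$. Hence the set $S_i^+$, formed by $S_i$ and the middle vertices $z$, has size at most $k$.

Let $W$ be the union, over all $i$, of $S_i^+$, $R_i$ and the ends of these paths. Then $|W|\le6tq$. Put
$$L_i=L_i^0\setminus W,\qquad L=\bigcup_iL_i,\qquad Z=V(G)\setminus L.$$
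By the maximality of the paths,
\begin{equation}\label{eq-one}
\text{each vertex outside $S_i^+$ has at most one neighbor in $L_i$.}
\end{equation}
An edge from $L_i$ to a vertex outside $S_i^+$ is called \emph{extra}. Each vertex of $L$ is incident with at least one and at most $t$ extra edges, and with at most $k$ other edges.

\begin{claim}\label{Cl-two}
For $i\ne j$, there are no two vertex-disjoint paths, possibly trivial, from $S_i\cup L_i$ to $S_j\cup L_j$ with total length at most $2t-10$.
\end{claim}

\begin{proof}
We may assume that the paths meet these sets only at their ends. Extend each end in $L_i$ or $L_j$ by an edge to a new vertex of $S_i\setminus S_j$ or $S_j\setminus S_i$, respectively. The total length is now even and at most $2t-6$. The two ends in $S_i$ can be joined through $S_i$ and common neighbors by a path of any even length from 2 to $t+2$, and likewise for $S_j$. As there are at least $2t$ choices for each common neighbor, we can complete a $C_{2t}$.
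\end{proof}

\begin{claim}\label{Cl-cores}
$|\bigcup_iS_i|\ge tq/50$. In particular, $tq\le50|Z|$.
\end{claim}

\begin{proof}
Suppose that the incidence graph of the cores has a cycle of length $2r\le2t-\sqrt t$, say $S_1x_1S_2x_2\dots S_rx_rS_1$. Linking $x_2,\dots,x_r$ through common neighbors gives a walk from $S_2$ to $S_1$ of length $2r-4$ that avoids $x_1$. Together with the trivial path $x_1$, it contradicts Claim \ref{Cl-two}. So Lemma \ref{Lem-Moore}(1) gives $0.99tq\le tq/2+20|\bigcup_iS_i|$.
\end{proof}

\begin{claim}\label{Cl-extra}
Fix $\theta\in(0,1]$, and let $L(\theta)$ be the set of vertices of $L$ incident with at most $\theta t$ extra edges. Then $O(\sqrt\theta\,t|Z|)$ extra edges meet $L(\theta)$.
\end{claim}

\begin{proof}
First consider the edges inside $L$. By \eqref{eq-one}, two edges between $L_i$ and $L_j$ would be disjoint, contrary to Claim \ref{Cl-two}. So contracting each $L_i$ turns $G[L]$ into a simple bipartite graph on $q$ vertices. Group the edges at $i$ by their end in $L_i$.

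If there are more than $t^{1.7}q$ edges, take the cycle given by Lemma \ref{Lem-Moore}(3). It has length at least 4. So it has two good vertices $i,j$ such that one arc between them has no good inner vertex. This arc gives a path in $G[L]$ from $L_i$ to $L_j$. The other arc gives a walk from $L_i$ to $L_j$, where at each good inner vertex $h$ we pass through a common neighbor in $S_h$. The path and the walk are disjoint, and their total length is at most $2t-6\sqrt t$. This contradicts Claim \ref{Cl-two}. Hence $e(G[L])\le t^{1.7}q=O(t^{0.7}|Z|)$.

Now let $M$ be the number of extra edges between $L(\theta)$ and $Z$. Select the vertices of $Z$ independently with probability $p=1/(\theta t)$. Let each vertex of $L(\theta)$ keep one extra edge to a selected vertex, if it has one. At least $pM/2$ edges are kept on average. Contracting each $L_i$ turns the kept edges into a bipartite graph $F$, which is simple by \eqref{eq-one}. Distinct edges of $F$ have distinct ends in $L$.

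Suppose that $F$ has a cycle $1z_12z_2\dots rz_r1$ of length $2r\le t-\sqrt t/2$. The two edges at $z_1$ form a path from $L_1$ to $L_2$. The rest of the cycle gives a walk from $L_2$ to $L_1$, which passes through a common neighbor in $S_h\setminus\{z_1\}$ at each $h\ge3$. The path and the walk are disjoint and have total length $4r-4$, contrary to Claim \ref{Cl-two}. So Lemma \ref{Lem-Moore}(1) applies with $\ell=2$, and taking expectations gives
$$pM/2\le10tq/\sqrt\theta+10t\sqrt\theta\,p|Z|.$$
By Claim \ref{Cl-cores}, $M=O(\sqrt\theta\,t|Z|)$.
\end{proof}

Take $\kappa$ from Theorem \ref{Thm-stab}. Fix $\theta>0$ small in terms of $\kappa$, and put $G^*=G-L(\theta)$. By Claim \ref{Cl-extra} with 1 in place of $\theta$, there are $O(t|Z|)$ extra edges in all. Hence $|G^*|=O(|Z|/\theta)$.

Let $u$ be the number of impure vertices of $G^*$. Every $R_i$ lies in $G^*$, so all vertices of $\bigcup S_i$ have degree at least $3t$ there and are impure. By Claim \ref{Cl-cores}, $|W|\le6tq\le300u$.

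Suppose that $v\in Z\setminus W$ is pure in $G^*$. Then it has at least $0.98t$ neighbors in some $S_i$. Since $v\notin L_i^0$, its degree in $G$ exceeds $1.1t$. So it has at least $0.09t$ neighbors in $L(\theta)$, and the edges to them are extra because $v\notin W$. By Claim \ref{Cl-extra}, there are $O(\sqrt\theta|Z|)\le|Z|/2$ such vertices $v$. Therefore $|Z|\le u+300u+|Z|/2$, that is, $u\ge|Z|/602$.

Apply Theorem \ref{Thm-stab} to $G^*$, with an error parameter $\eps'$ that is small compared with $\theta\kappa$. Together with Claim \ref{Cl-extra}, it gives
\begin{align*}
e(G)&\le e(G^*)+k|L(\theta)|+O(\sqrt\theta\,t|Z|)\\
&\le k|G|-\frac{\kappa t|Z|}{602}+O\Big(\frac{\eps'}\theta+\sqrt\theta\Big)t|Z|\ \le\ k|G|-\frac{\kappa t|Z|}{1000}.
\end{align*}
But $e(G)>k|G|-2t^2$. Hence $|Z|\le2000t/\kappa$, and $q\le10^5/\kappa$.

Every vertex of $L$ is incident with an extra edge. By \eqref{eq-one}, at most $q|Z|$ extra edges meet $Z$. We also saw that at most one edge joins any two of the sets $L_i$. So $|L|\le q|Z|+q^2$, and $|G|\le Kt$ for a constant $K$ depending only on $\lambda$. Now Lemma \ref{Lem-local} gives a $C_{2t}$ in $G$, a contradiction. \qed

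\medskip\noindent
{\bf Proof of Proposition \ref{Prop}.}
Let $F$ be a graph of girth greater than $t$ with $g=g(t)$ vertices and exactly $kg$ edges. Add $n-k(g+1)$ pendant edges to $F$. Form a bipartite graph with $k$ copies of each original vertex on one side and all edges of $F$ on the other, joining each edge to the copies of its original ends.

A $C_{2t}$ in this graph would use $t$ edges of $F$, and these form a forest. So it would enter and leave each of them through copies of the same end. It would then use $t$ copies of one vertex, which is impossible.

Add a disjoint $K_{m-kg,k}$. The result is $C_{2t}$-free and has parts of sizes $m$ and $n$. Its number of edges is
$$2k^2g+k(n-kg-k)+k(m-kg)=k(m+n-k).\eqno\qed$$

\end{document}
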